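\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\HP}{\mathbb{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\Card}{Card}
\DeclareMathOperator{\Fill}{Fill}
\DeclareMathOperator{\Syst}{Syst}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\re}{Re}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}

\title{A short construction of surfaces filled by very few systoles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mathieu proved that, in infinitely many genera $g$, some closed hyperbolic surface is filled by its systoles and has fewer than $9\ln(2+\sqrt3)\,g/\ln g$ of them. His proof uses a filling set found by computer and a deformation theorem in Teichm\"uller space. We give a short proof which needs neither: the systoles of our surfaces come from the mirrors of a single right-angled polygon. The factor $9$ is lowered to $6\sqrt2$.
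\end{abstract}

\maketitle

\section*{Introduction}

Let $\Sigma$ be a closed oriented hyperbolic surface. Its \emph{systoles} are its shortest closed geodesics, taken without orientation. They form a finite set $\Syst(\Sigma)$, which is said to \emph{fill} if every component of its complement is an open polygon. For $g\geq2$, let $\Fill(g)$ be the least value of $\Card\Syst(\Sigma)$ among the surfaces of genus $g$ whose systoles fill.

Anderson, Parlier and Pettet \cite{APP} showed that
$$\Fill(g)\geq(\pi-o(1))\frac{g}{\ln g}.$$
Mathieu \cite{M26} recently proved that this order of magnitude is attained. We give a simpler proof of his theorem, which is the second assertion below.

\begin{thm}\label{main}
The function $\Fill$ satisfies
$$\liminf_{g\to\infty}\ \Fill(g)\,\frac{\ln g}{g}\ \leq\ 6\sqrt2\,\ln(2+\sqrt3)=11.1747\ldots$$
In particular, there are infinitely many $g\geq 2$ with
$$\Fill(g)<9\ln(2+\sqrt3)\,\frac{g}{\ln g}.$$
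\end{thm}

\subsection*{Previous related works}

Surfaces cut by their systoles into right-angled polygons appear in the work of Schmutz Schaller \cite{SS}. Fortier Bourque \cite{FB} used them to obtain the first examples with $o(g)$ systoles. This was improved to $o(g/\sqrt{\ln g})$, for infinitely many $g$, in \cite{IM} and \cite{M23}.

The proof in \cite{M26} has two stages. The first gives the constant $18\ln(2+\sqrt3)$, by means of congruence covers of an arithmetic surface of genus two. It uses a presentation of the surface group, explicit matrices for its generators, the list of systoles of this surface from \cite{SS}, and a count of the solutions of a norm equation modulo prime powers. The second stage discards half of the systoles. It starts from a filling set of $24$ curves in genus $17$, found by An, Ihringer and Irmer \cite{AII} with integer linear programming, and then applies the deformation theorem of \cite{M23}.

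\subsection*{Idea of the proof}

Tile the hyperbolic plane by regular right-angled hexagons, whose sides have length $s=\ln(2+\sqrt3)$. The edges line up into complete geodesics, which we call walls. Write $(2+\sqrt3)^n=p_n+q_n\sqrt3$. There is a congruence group $G(q_n)$, of covolume at most about $q_n^3$, whose shortest elements are the translations by $2n$ edges along the walls.

This group, and the trace inequality in Lemma \ref{key}, are due to Mathieu \cite{M26}; the inequality is in the spirit of Buser and Sarnak \cite{BS}. We prove what we need about $G(q_n)$ from scratch. Working with the Eisenstein integers makes all four ingredients of the first stage unnecessary.

The main new step replaces the second stage. We choose a convex union $P$ of hexagons whose sides have one or two edges, whereas every wall through its interior crosses it in at least three edges. Let $R$ be the reflection group of $P$. If a wall meets $P$ in $m$ edges, the translation by $2n$ edges along it lies in $R$ exactly when $m$ divides $n$. We take $n$ even, but divisible by none of the values $m\geq3$ which occur. Then the systoles of $\HP/(R\cap G(q_n))$ are just the images of the mirrors of $R$. They cut the surface into copies of $P$, and they are few when the perimeter of $P$ is small compared with its area.

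The use of reflection groups of convex unions of tiles to produce subgroups of finite index goes back to Scott \cite{Scott}. Our polygons are obtained by adding layers of tiles. This procedure, and the ratio $2\sqrt2$ which it yields, are known from the computation of isoperimetric constants of regular tessellations \cite{HJL}. The proof of Lemma \ref{roots} is a very simple instance of Vinberg's method \cite{Vinberg}. No result of the papers just cited is used: we rely only on the textbook facts of Section \ref{conv} and the Gauss--Bonnet formula.

\section{Conventions}\label{conv}

Equip $V=\C\times\R$ with the form of signature $(2,1)$
$$\langle(w,t),(w',t')\rangle=2\re(w\overline{w'})-tt',\qquad Q(v)=\langle v,v\rangle.$$
The hyperbolic plane $\HP$ is the set of negative lines of $V$. Through $x\mapsto\R(x,1)$, we view it as the Klein disc $\{x\in\C\mid 2|x|^2<1\}$. A vector $v=(w,t)$ with $Q(v)=1$ defines the geodesic
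$$\ell_v=\{x\in\HP\mid 2\re(x\overline w)=t\},$$
and the reflection in $\ell_v$ is $u\mapsto u-2\langle u,v\rangle v$. Two such geodesics $\ell_u,\ell_v$ are perpendicular if $\langle u,v\rangle=0$. They are at distance $\arcosh|\langle u,v\rangle|$ if $|\langle u,v\rangle|>1$.

We identify any $v=(w,t)\in V$ with the matrix
$$v=\begin{pmatrix} it&\sqrt2\,w\\ \sqrt2\,\overline w&-it\end{pmatrix}.$$
Then $v^2=Q(v)$, and $\det(p+v)=p^2-Q(v)$ for $p\in\R$. The matrices $p+v$ of determinant $1$ form the group $\SU(1,1)$. It acts on $V$ by conjugation, and $\SU(1,1)/\{\pm1\}$ is the group of orientation-preserving isometries of $\HP$. An element $p+v\neq\pm1$ is parabolic if $|p|=1$. If $|p|>1$, it is a translation of length $2\arcosh|p|$, with axis $\ell_u$ for $u=v/\sqrt{Q(v)}$. Recall that a discrete cocompact group has no parabolic element.

Let $P$ be a compact convex right-angled polygon, and let $R(P)$ be the group generated by the reflections in its sides. Poincar\'e's theorem \cite[\S7.1]{Ratcliffe} states that \emph{$R(P)$ is discrete, and the polygons $\gamma P$, for $\gamma\in R(P)$, tile $\HP$ side to side, distinct elements $\gamma$ giving disjoint interiors.}

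The \emph{mirrors} of $R(P)$ are the images under $R(P)$ of the geodesics extending the sides of $P$. Each mirror is fixed pointwise by a reflection of $R(P)$, so it avoids the interior of every $\gamma P$. Hence the union of the mirrors is the union of the boundaries of the $\gamma P$.

\section{The hexagonal tessellation}

Let $\zeta=\exp(i\pi/3)$, and let $\Lambda=\Z[\zeta]\times\Z\subset V$. The form $\langle\ ,\ \rangle$ takes integer values on $\Lambda$. A \emph{root} is a vector $v\in\Lambda$ with $Q(v)=1$. The six roots $v_k=(\zeta^k,1)$, for $k\in\Z/6\Z$, satisfy
\begin{equation}\label{gram}
\langle v_k,v_{k+1}\rangle=0,\qquad\langle v_{k-1},v_{k+1}\rangle=-2.
\end{equation}
The set
$$H=\{x\in\C\mid 2\re(x\zeta^{-k})\leq1\text{ for all }k\}$$
is a Euclidean regular hexagon inscribed in the circle $|x|^2=1/3$. It is therefore a compact hexagon of $\HP$, bounded by the $\ell_{v_k}$. By \eqref{gram}, its hyperbolic angles are right and its sides have length
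$$s=\arcosh2=\ln(2+\sqrt3).$$

Let $r_k$ be the reflection in $\ell_{v_k}$, and let $W=R(H)$. The images of $H$ under $W$ are the \emph{tiles}, and the words \emph{edge} and \emph{vertex} always refer to tiles. The mirrors of $W$ are the \emph{walls}. Each vertex lies on exactly two walls, which are perpendicular. In particular, a wall which meets a tile contains one of its edges.

\begin{lemma}\label{roots}
The walls are exactly the geodesics $\ell_v$, where $v$ is a root.
\end{lemma}

\begin{proof}
Each $r_k$ preserves $\Lambda$, so $W$ permutes the roots. Hence every wall has the stated form.

Conversely, let $v=(w,t)$ be a root. After applying an element of $W$, we may assume that $\ell_v$ contains a point $x\in H$. Since $2|w|^2=1+t^2$, the integer $t$ is odd, and
$$t^2\leq4|x|^2|w|^2\leq\tfrac23(1+t^2).$$
This forces $t=\pm1$ and $|w|=1$. So $v=\pm v_k$ for some $k$.
\end{proof}

\section{The congruence groups $G(q)$}

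\subsection{The quaternion ring}

Set $\cH=\Z\oplus\sqrt3\,\Lambda$. Explicitly,
$$\cH=\left\{\begin{pmatrix}z&\sqrt6\,w\\ \sqrt6\,\overline w&\overline z\end{pmatrix}\ \middle|\ z\in\Z[\sqrt{-3}],\ w\in\Z[\zeta]\right\}.$$
This is a ring, because $6\Z[\zeta]\subset\Z[\sqrt{-3}]\subset\Z[\zeta]$. For $q\geq1$, the elements of determinant $1$ of the subring
$$\Z+q\cH=\Z\oplus q\sqrt3\,\Lambda$$
form a group, the inverse of $p+v$ being $p-v$. We denote its quotient by $\{\pm1\}$ by $G(q)$, and regard it as a group of isometries of $\HP$.

For a wall $\ell$, choose a root $v$ with $\ell=\ell_v$, and put
$$\tau_\ell=2+\sqrt3\,v\in G(1).$$
Then $\tau_\ell^{\pm1}$ are the two translations of length $2s$ along $\ell$.

\begin{lemma}\label{index}
For $q\geq2$, we have $[W:W\cap G(q)]\leq4q^3(1+\log_2q)$.
\end{lemma}

\begin{proof}
Let $N$ be the normal subgroup of $W$ generated by the products $r_{k-1}r_{k+1}$. These products and their conjugates are translations of length $2s$ along walls, so $N\subset G(1)$. The quotient $W/N$ is generated by the commuting involutions $r_1,r_2$, so it has order at most $4$.

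Next, $G(q)$ is the kernel of the reduction map
$$G(1)\longrightarrow(\cH/q\cH)^*/(\Z/q\Z)^*.$$
The target has at most $q^4/\varphi(q)$ elements, where $\varphi$ is Euler's function. Thus $[W:W\cap G(q)]\leq4q^4/\varphi(q)$. Finally, if $q$ has $j$ distinct prime factors, then $j\leq\log_2q$ and
$$\frac q{\varphi(q)}=\prod_{p\mid q}\frac p{p-1}\leq\frac21\cdot\frac32\cdots\frac{j+1}j=j+1,$$
which gives the bound.
\end{proof}

\subsection{The shortest translations}

For $n\geq1$, define the integers $p_n,q_n$ by $(2+\sqrt3)^n=p_n+q_n\sqrt3$. Then $p_n=\cosh(ns)$ and $p_n^2=1+3q_n^2$. A root $v$ satisfies $v^2=1$, so
\begin{equation}\label{power}
(2+\sqrt3\,v)^n=p_n+q_n\sqrt3\,v.
\end{equation}
In particular $\tau_\ell^n\in G(q_n)$ for every wall $\ell$.

\begin{lemma}\label{key}
Every $h\neq1$ in $W\cap G(q_n)$ is a translation of length at least $2ns$. Equality holds if and only if $h=\tau_\ell^{\pm n}$ for some wall $\ell$.
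\end{lemma}

\begin{proof}
Represent $h$ by $p+q_n\sqrt3\,v$, with $p\geq0$ and $v\in\Lambda\setminus\{0\}$. Then
$$p^2=1+3q_n^2\,Q(v),$$
so the integer $Q(v)$ is not negative. It is not zero either, since $W$ has no parabolic element. Hence $p\geq p_n=\cosh(ns)$, with equality exactly when $v$ is a root. We conclude by \eqref{power} and Lemma \ref{roots}.
\end{proof}

\section{A right-angled polygon with short sides}

A \emph{block} is a compact convex polygon $P$ which is a union of tiles. All its corners have right angles. Its sides lie on walls, so $R(P)\subset W$. A wall which meets $P$ does so either in a side, or in a segment through the interior of $P$, which we call a \emph{chord}.

We write $b$ for the number of edges in $\partial P$, $c$ for the number of corners of $P$, and $f$ for its number of tiles. By the Gauss--Bonnet formula, a tile has area $\pi$ and $P$ has area $(c-4)\pi/2$. Thus
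\begin{equation}\label{GB}
c=2f+4.
\end{equation}

\subsection{Adding a layer of tiles}

\begin{lemma}\label{layer}
Let $P$ be a block, and let $P'$ be the union of all tiles which meet $P$. Then $P'$ is a block, and
\begin{enumerate}
\item[(a)] it has $b'=3b+4c$ boundary edges and $c'=2b+3c$ corners,
\item[(b)] each of its sides has one or two edges,
\item[(c)] each of its chords has at least three edges.
\end{enumerate}
\end{lemma}

\begin{proof}
From the vertices on $\partial P$, draw the outward rays perpendicular to the sides of $P$: two at each corner, and one at each other vertex. These rays lie on walls. As $P$ is convex, they are disjoint outside $P$. They divide the exterior of $P$ into $b$ half-strips, based on the boundary edges, and $c$ quadrants, based at the corners.

Each of these regions is a union of tiles and has right angles at its base. So exactly one of its tiles meets $P$. These $b+c$ new tiles form a ring around $P$. Two consecutive ones share the first edge of a ray, which we call a \emph{spoke}.

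The edges of a new tile which are neither spokes nor in $P$ form a path between the outer ends of its two spokes. In a half-strip, this path has $3$ edges and $2$ intermediate vertices. In a quadrant, it has $4$ edges and $3$ intermediate vertices. Except for its ends, the path lies in the interior of its region, because a tile meets the wall of one of its edges only in that edge. These paths therefore join into a simple closed curve, which is $\partial P'$.

The angle of $P'$ is $\pi/2$ at the intermediate vertices, and $\pi$ at the outer ends of the spokes. Hence $P'$ is convex, and (a) holds. No edge of $\partial P'$ has the angle $\pi$ at both ends, which gives (b).

A chord of $P'$ contains a spoke or an edge of $P$. So it meets $P$, and therefore it contains an edge of $P$. As $P$ lies in the interior of $P'$, the chord continues beyond both ends of this edge. This gives (c).
\end{proof}

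\begin{cor}\label{ratio}
There are blocks with properties \textup{(b)} and \textup{(c)} for which $b/f$ is arbitrarily close to $2\sqrt2$.
\end{cor}

\begin{proof}
Apply Lemma \ref{layer} repeatedly, starting from $H$. By (a), $c$ tends to infinity and
$$b'-\sqrt2\,c'=(3-2\sqrt2)(b-\sqrt2\,c).$$
So $b/c$ tends to $\sqrt2$, and $b/f$ tends to $2\sqrt2$ by \eqref{GB}.
\end{proof}

\subsection{Selecting the mirrors}

From now on, we fix a block $P$ with properties (b) and (c), and we set $R=R(P)$. Let $M\geq3$ be the largest number of edges in a chord of $P$. We call an integer $n\geq2$ \emph{admissible} if $n\equiv2\pmod{M!}$.

\begin{lemma}\label{select}
Let $n$ be admissible and let $\ell$ be a wall. Then $\tau_\ell^n\in R$ if and only if $\ell$ is a mirror of $R$.
\end{lemma}

\begin{proof}
Both conditions are invariant under $R$, so we may assume that $\ell$ meets $P$, in a segment $\sigma$ of $m$ edges. At each end of $\sigma$, a side of $P$ is perpendicular to $\ell$. The reflections in these two sides generate an infinite dihedral group $D\subset R$. The translations in $D$ are the powers of $\tau_\ell^m$, and the images of $\sigma$ under $D$ cover $\ell$.

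If $\ell$ is a mirror of $R$, then $\sigma$ is a side and $m\leq2$. Since $n$ is even, $\tau_\ell^n\in D\subset R$.

Otherwise $\sigma$ is a chord, and $3\leq m\leq M$. Take a point $x\in\sigma$ interior to $P$. Then $\tau_\ell^nx\in\delta P$ for some $\delta\in D$. If $\tau_\ell^n$ were in $R$, Poincar\'e's theorem would give $\tau_\ell^n=\delta$, and $m$ would divide $n$. This is impossible, since $n\equiv2\pmod m$.
\end{proof}

\section{Proof of the Theorem}

\subsection{The systoles of the surfaces $\Sigma_n$}

For admissible $n$, set
$$\Gamma_n=R\cap G(q_n),\qquad d_n=[R:\Gamma_n],\qquad\Sigma_n=\HP/\Gamma_n.$$
Since $R\subset W$, Lemma \ref{index} gives
\begin{equation}\label{degree}
d_n\leq4q_n^3(1+\log_2q_n).
\end{equation}
By Lemma \ref{key}, the nontrivial elements of $\Gamma_n$ are translations. So $\Sigma_n$ is a closed oriented hyperbolic surface. Let $g_n$ be its genus.

\begin{thm}\label{systoles}
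The systoles of $\Sigma_n$ are the images of the mirrors of $R$. They fill $\Sigma_n$, and
$$\Card\Syst(\Sigma_n)=\frac bf\cdot\frac{g_n-1}n.$$
\end{thm}

\begin{proof}
By \eqref{power} and Lemmas \ref{key} and \ref{select}, the least translation length in $\Gamma_n\setminus\{1\}$ is $2ns$. It is attained exactly by the elements $\tau_\ell^{\pm n}$, where $\ell$ is a mirror of $R$. This proves the first assertion.

The systoles thus cut $\Sigma_n$ into $d_n$ copies of $P$, so they fill. Their total length is half the total perimeter of these copies. Comparing lengths, and then areas, we get
$$2ns\,\Card\Syst(\Sigma_n)=\tfrac12\,d_nbs,\qquad4\pi(g_n-1)=d_nf\pi.$$
Eliminating $d_n$ gives the formula.
\end{proof}

\subsection{Estimate of the genus}

\begin{proof}[Proof of Theorem \ref{main}]
Keep $P$ fixed, and let $n$ tend to infinity through admissible values. Since $\Sigma_n$ has at least one systole, Theorem \ref{systoles} gives $g_n>nf/b$. So $g_n$ tends to infinity.

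On the other hand, $g_n=1+d_nf/4$ and $\ln q_n\leq ns$. By \eqref{degree},
$$\ln g_n\leq3ns+O(\ln n).$$
Theorem \ref{systoles} now gives
$$\Fill(g_n)\,\frac{\ln g_n}{g_n}\ \leq\ \frac bf\cdot\frac{\ln g_n}n\ \leq\ 3s\,\frac bf+o(1).$$
Hence the lower limit in Theorem \ref{main} is at most $3sb/f$. By Corollary \ref{ratio}, it is at most $6\sqrt2\,s$. The second assertion follows, because $6\sqrt2<9$.
\end{proof}

For the constant $9$, two layers around $H$ are enough. The successive values of $(b,c,f)$ are $(6,6,1)$, $(42,30,13)$ and $(246,174,85)$, and $3\cdot246/85<9$.

\end{document}
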